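\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\dv}{div}

\title[Local minima in the Calder\'on problem]{Exponentially many local minima in the Calder\'on problem with finitely many unknowns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the least squares functional of the Calder\'on problem with $N$ piecewise constant unknowns can have $2^{N/2}$ spurious local minima, even though the data are exact, complete and determine the conductivity. The residual at each of these minima is exponentially small in a power of $N$. Under a priori bounds on the conductivity we obtain similar results on uniform grids: for arbitrary bounds if the cells are flat enough, and for square or cubic pixels if the contrast is small. The proof combines the entropy argument behind exponential instability with the construction of one scalar measurement that has exponentially many wells.
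\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 2$ and $\Omega=(-1,1)^n$, and let $L^2_\diamond(\p\Omega)$ be the space of real $L^2$ functions on $\p\Omega$ with mean zero. For a conductivity $\gamma\in L^\infty(\Omega)$ with a positive lower bound, the Neumann-to-Dirichlet map is
\[
\Lambda_\gamma: L^2_\diamond(\p\Omega)\to L^2_\diamond(\p\Omega),\qquad g\mapsto u^\gamma_g|_{\p\Omega},
\]
where $u=u^\gamma_g$ solves
\begin{equation}
\label{eq:problem}
\begin{split}
\dv(\gamma\nabla u)&=0 \mbox{ in }\Omega,\\
\gamma\p_\nu u&=g \mbox{ on }\p\Omega.
\end{split}
\end{equation}
In the Calder\'on problem with finitely many unknowns, the true conductivity $\gamma^\dagger$ belongs to a set $X$ of functions which are constant on each of $N$ known cells. We identify $X$ with a subset of $\R^N$. The usual way to recover $\gamma^\dagger$ is to minimize over $X$ the square of the misfit
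\begin{equation}
\label{eq:J}
J(\gamma):=\|\Lambda_\gamma-\Lambda_{\gamma^\dagger}\|.
\end{equation}

This note concerns the question whether $J$ has local minima other than $\gamma^\dagger$. In such finite dimensional settings one has uniqueness \cite{KV85}, \cite{H23}, Lipschitz stability \cite{AV05}, and local convergence of iterative methods \cite{LR08}, \cite{HQS12}. It is widely believed that there are many bad local minima further away, and this belief motivates convex and globalized reconstruction methods \cite{KLZ19}, \cite{H23}, \cite{H26}. The evidence has been numerical, see for instance the radial example in \cite[Section 2]{H23}. The belief was recently called into question by Alberti, Petit, Poon and Waldspurger \cite{APPW25}. For radial conductivities in the disc they proved that there is no spurious critical point when $N=2$, and they gave a conditional proof and numerical evidence for larger $N$. To our knowledge, no spurious local minimum has been proved to exist for exact and complete data. We show that there can be exponentially many.

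The choice of norm in \eqref{eq:J} hardly matters. Set $v_j=x_j$ for $1\leq j\leq n$, $v_0=x_1x_n$, and $g_j=\p_\nu v_j$. We let $\|\cdot\|$ be any seminorm on bounded operators, with values in $[0,\infty]$ and lower semicontinuous for the operator norm, such that
\begin{align}
\|T\|&\leq C_0\|T\|_{HS},\label{eq:M1}\\
|(Tg_j,g_j)|&\leq C_0\|T\|,\qquad 0\leq j\leq n.\label{eq:M2}
\end{align}
Examples are the operator norm, the Hilbert--Schmidt norm $\|\cdot\|_{HS}$, and the Frobenius norm of the Galerkin projection to any finite dimensional space containing $g_0,\dots,g_n$. Our first result involves no constraint on the unknowns other than positivity.

\begin{thm}
\label{thm:main}
Let $n\geq 2$. There are a bounded Lipschitz domain $B\subset\R^n$ and constants $\eta,c>0$ such that the following holds for all sufficiently large $K\in\N$. Let $N=K^n$ and $\epsilon^n=\eta/(N\log N)$. Let $X\cong(0,\infty)^N$ consist of the conductivities which are constant on each of the cells
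\[
x+\epsilon B,\qquad x\in K^{-1}\Z^n\cap[-\tfrac12,\tfrac12)^n,
\]
and equal to $1$ elsewhere. Then, with $m=N$, there is $\gamma^\dagger\in X$ for which $J$ has $M\geq 2^{m/2}$ distinct local minimizers $\gamma_1,\dots,\gamma_M$ in $X$ with the following properties:
\begin{itemize}
\item[(i)] $J(\gamma_i)\leq\exp(-c\,m^{\frac{1}{2n-1}})$,
\item[(ii)] $|\gamma_i-\gamma^\dagger|\geq c$ on at least $m/10$ cells,
\item[(iii)] every continuous path in $X$ which joins two of the points $\gamma^\dagger,\gamma_1,\dots,\gamma_M$ contains a point where $J\geq c/(N\log N)$.
\end{itemize}
\end{thm}

The domain $B$ is a cross formed by two boxes. The background value may be treated as a further unknown, see Proposition \ref{prop:background}. If one imposes the customary a priori bounds $a\leq\gamma\leq b$, as in \cite{H23}, then no special cell shape is needed and the phenomenon occurs on uniform grids.

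\begin{thm}
\label{thm:grid}
Let $0<a<b$. Divide $\Omega$ into $N=LK^n$ congruent boxes, using $LK$ intervals in the $x_1$ direction and $K$ intervals in each other direction. Let $X\cong[a,b]^N$ consist of the conductivities which are constant on each box and take values in $[a,b]$. In each of the following cases there is $c>0$ such that the conclusion of Theorem \ref{thm:main} holds for all sufficiently large $K$, with some integer $m$ as indicated.
\begin{itemize}
\item[(a)] (Flat cells.) $n\geq 2$, the integer $L\geq L_0(n,b/a)$ is fixed, and $m\geq cN/\log N$.
\item[(b)] (Square or cubic pixels.) $n\in\{2,3\}$, $L=1$, $b/a\leq 1+\kappa_0$ for an absolute constant $\kappa_0>0$, and $m\geq cN^{1-1/n}/\log N$.
\end{itemize}
\end{thm}

\begin{rmk}
\label{rmk:spurious}
For the partitions in both theorems, $\gamma\mapsto\Lambda_\gamma$ is injective on $X$ \cite[Section 3.2]{H23}. Hence, if $\|\cdot\|$ is a norm, $\gamma^\dagger$ is the only global minimizer and all the $\gamma_i$ are spurious. Part (b) shows that narrowing the interval $[a,b]$ does not remove them, although it makes the problem look almost linear.
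\end{rmk}

The barriers in (iii) are only polynomially small. The minima therefore survive noise and regularization of polynomially small size.

\begin{cor}
\label{cor:noise}
In the situation of either theorem there are $c'>0$ and $\Gamma>1$, independent of $K$, with the following property. Let $\beta=c'/(N\log N)$ and $\|Y-\Lambda_{\gamma^\dagger}\|\leq\beta$. Let $\mathcal{P}:X\to\R$ be continuous, with $0\leq\mathcal{P}\leq\beta^2$ on $X\cap[\Gamma^{-1},\Gamma]^N$. Then, for large $K$, the functional $\|\Lambda_\gamma-Y\|^2+\mathcal{P}(\gamma)$ has at least $2^{m/2}$ local minimizers in $X$.
\end{cor}

The proofs have two ingredients.
\begin{itemize}
\item The first is the mechanism of exponential instability found by Mandache \cite{M01} and developed by Di Cristo and Rondi \cite{DR03}. We use it in the form given by R\"uland and Salo \cite{RS18}. An orthonormal basis with many vanishing moments makes the matrix entries of the data decay exponentially, and the pigeonhole principle then produces many conductivities with almost equal data. Rondi \cite{R06} applied Mandache's argument to piecewise constant conductivities and showed that the Lipschitz constant of \cite{AV05} grows exponentially.
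\item Instability alone does not produce local minima, as linear problems show. The second ingredient, which is the new one, is a barrier around each of $2^m$ conductivities. It comes from a single scalar measurement that compares the energies of currents in different directions. A flat inclusion of conductivity $t$ responds like $t-1$ to a tangential field and like $1-1/t$ to a normal field. Suitable combinations of such responses have two wells as functions of $t$, and dilute inclusions choose their wells almost independently.
\end{itemize}
The response of a flat inclusion is classical. It underlies the extremal role of laminates in the theory of composites \cite{Mi02}; see \cite{BFV03}, \cite{AK07} for thin and for small inclusions. We prove the versions that we need.

\begin{rmk}
\label{rmk:scope}
The conductivity $\gamma^\dagger$ depends on $N$ and varies on the scale of the cells. The proof of Theorem \ref{thm:grid} relies on the bounds $a,b$ being active. We do not treat uniform grids without bounds or square pixels with large contrast, and we do not decide the radial question of \cite{APPW25}.
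\end{rmk}

The note is structured as follows. Section \ref{sec:smoothing} contains the smoothing and entropy estimates. In Section \ref{sec:wells} we define wells and turn them into local minima by counting. Section \ref{sec:dilute} studies dilute inclusions and proves Theorems \ref{thm:main} and \ref{thm:grid}(a). Section \ref{sec:square} proves Theorem \ref{thm:grid}(b). In Section \ref{sec:variants} we deal with noise, an unknown background and finitely many measurements. The constants $C,c>0$ may change from line to line, but never depend on $K$.

\section{Smoothing}
\label{sec:smoothing}

The purpose of this section is to show that conductivities which equal $1$ outside
\[
U:=(-\tfrac23,\tfrac23)^n
\]
produce few distinguishable data. We first recall two standard identities (see for instance \cite{KSS97}). Let $\gamma,\sigma$ be conductivities and $w=\gamma-\sigma$. The weak form of \eqref{eq:problem} gives
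\begin{equation}
\label{eq:identity}
((\Lambda_\gamma-\Lambda_\sigma)g,g')=-\int_\Omega w\,\nabla u^\gamma_g\cdot\nabla u^\sigma_{g'}.
\end{equation}
The difference $z=u^\gamma_g-u^\sigma_g$ satisfies $\int\gamma\nabla z\cdot\nabla\varphi=-\int w\nabla u^\sigma_g\cdot\nabla\varphi$ for all $\varphi\in H^1(\Omega)$. Taking $\varphi=z$, we obtain
\begin{equation}
\label{eq:taylor}
0\leq((\Lambda_\gamma-\Lambda_\sigma)g,g)+\int_\Omega w|\nabla u^\sigma_g|^2=\int_\Omega\gamma|\nabla z|^2\leq\int_\Omega\frac{w^2}{\gamma}|\nabla u^\sigma_g|^2.
\end{equation}

The following basis plays the role of the one in \cite[Lemma 2.1]{RS18}.

\begin{lem}
\label{lem:basis}
There is an orthonormal basis $\{f_i\}_{i\geq1}$ of $L^2_\diamond(\p\Omega)$ such that
\[
\|\nabla u^1_{f_i}\|_{L^2(U)}\leq C\exp(-c\,i^{\frac{1}{n-1}}).
\]
\end{lem}

\begin{proof}
Cover $\overline U$ by finitely many balls $B(y,\frac16)$ with $y\in\overline U$. For $\ell\geq1$ let $V_\ell$ consist of those $g$ for which all derivatives of the harmonic function $u^1_g$ of orders $1,\dots,\ell$ vanish at all the centres $y$. The harmonic polynomials of degree at most $\ell$ form a space of dimension at most $C\ell^{n-1}$. Hence $V_\ell$ is a closed subspace of codimension $d_\ell\leq C\ell^{n-1}$. These subspaces decrease, and by analyticity their intersection is $\{0\}$.

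If $g\in V_\ell$, the expansion of $\nabla u^1_g$ about $y$ contains only homogeneous harmonic polynomials of degree at least $\ell$. Different degrees are orthogonal on balls centred at $y$, so
\[
\|\nabla u^1_g\|_{L^2(B(y,1/6))}\leq2^{-\ell}\|\nabla u^1_g\|_{L^2(B(y,1/3))}\leq C2^{-\ell}\|g\|_{L^2(\p\Omega)}.
\]
By Gram--Schmidt orthonormalization we choose the basis so that $f_1,\dots,f_{d_\ell}$ span $V_\ell^\perp$ for every $\ell$. Then $f_i\in V_\ell$ whenever $i>C\ell^{n-1}$, which proves the claim.
\end{proof}

\begin{prop}
\label{prop:entropy}
Let $\Gamma>1$ and $\ell\geq1$. The conductivities which take values in $[\Gamma^{-1},\Gamma]$ and equal $1$ outside $U$ can be divided into at most $\exp(C\ell^{2n-1})$ classes, with $C=C(n,\Gamma)$, such that
\[
\|\Lambda_\gamma-\Lambda_{\gamma'}\|_{HS}\leq e^{-\ell}
\]
whenever $\gamma$ and $\gamma'$ are in the same class.
\end{prop}

\begin{proof}
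By \eqref{eq:taylor} with $\sigma=1$ we have $\|\nabla u^\gamma_g\|_{L^2(U)}\leq C\|\nabla u^1_g\|_{L^2(U)}$. Thus \eqref{eq:identity} and Lemma \ref{lem:basis} give
\[
|((\Lambda_\gamma-\Lambda_1)f_i,f_j)|\leq C\exp\big(-c\,i^{\frac{1}{n-1}}-c\,j^{\frac{1}{n-1}}\big).
\]
So there is an integer $D\leq C\ell^{n-1}$ such that the entries with $\max\{i,j\}>D$ form a matrix of Hilbert--Schmidt norm at most $e^{-\ell}/4$. The other $D^2$ entries lie in a fixed bounded interval, which we divide into subintervals of length at most $e^{-\ell}/(2D)$. We put two conductivities in the same class if each of these entries falls into the same subinterval for both. This gives the required estimate, and the number of classes is at most $(CDe^\ell)^{D^2}\leq\exp(C\ell^{2n-1})$.
\end{proof}

\section{Wells}
\label{sec:wells}

We now describe the sets to which the pigeonhole principle will be applied. Boundaries are taken relative to $X$.

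\begin{defi}
\label{defi:well}
A \emph{well of depth $\beta>0$} is a compact set $W\subset X$ together with a point $\sigma\in W$, its \emph{bottom}, such that $\|\Lambda_\gamma-\Lambda_\sigma\|\geq\beta$ for all $\gamma\in\p W$.
\end{defi}

\begin{prop}
\label{prop:count}
Let $\Gamma>1$ and $c_1>0$. Suppose that for each $I\subset\{1,\dots,m\}$ there is a well $W_I$ of depth $\beta\geq m^{-3}$ whose bottom $\sigma_I$ takes values in $[\Gamma^{-1},\Gamma]$ and equals $1$ outside $U$. Suppose also that there are distinct cells $p_1,\dots,p_m$ such that
\begin{equation}
\label{eq:separate}
|\gamma-\gamma'|\geq c_1\mbox{ on }p_k\quad\mbox{whenever }\gamma\in W_I,\ \gamma'\in W_{I'},\ k\in I\setminus I'.
\end{equation}
If $m\geq m_0(n,\Gamma,C_0)$, then $\gamma^\dagger$ can be chosen among the bottoms so that at least $2^{m/2}$ other wells have the following properties:
\begin{itemize}
\item $J(\sigma_I)\leq\delta:=\exp(-c\,m^{\frac{1}{2n-1}})$, and $J\geq\beta/2$ on $\p W_I$,
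\item $W_I$ contains a local minimizer of $J$ in $X$ at which $J\leq\delta$,
\item every element of $W_I$ differs from $\gamma^\dagger$ by at least $c_1$ on at least $m/10$ cells.
\end{itemize}
Of \eqref{eq:M1} and \eqref{eq:M2}, only the first is needed here.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:entropy} with $\ell=2c\,m^{1/(2n-1)}$, where $c$ is so small that there are at most $2^{m/4}$ classes. Some class contains at least $2^{3m/4}$ bottoms. Let $\gamma^\dagger=\sigma_{I^\dagger}$ be one of them. The number of sets $I$ with $|I\triangle I^\dagger|<m/10$ is at most $2^{m/2}$, since the binary entropy of $1/10$ is less than $1/2$. We discard these sets. At least $2^{3m/4}-2^{m/2}\geq2^{m/2}$ bottoms of the class remain.

For each of them, \eqref{eq:M1} gives $J(\sigma_I)\leq C_0e^{-\ell}\leq\delta<\beta/2$ when $m$ is large. On $\p W_I$ the triangle inequality gives $J\geq\beta-\delta\geq\beta/2$. Since $J$ is lower semicontinuous, it attains its minimum over $W_I$, and it does not do so on $\p W_I$. The minimizer is therefore a local minimizer in $X$. The last property follows from \eqref{eq:separate}.
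\end{proof}

The wells are disjoint by \eqref{eq:separate}, and a path which leaves a well meets its boundary. To prove Theorems \ref{thm:main} and \ref{thm:grid} it thus suffices to construct wells as in Proposition \ref{prop:count} with depth at least $c/(N\log N)$. For the values of $m$ in the theorems and large $K$, this depth exceeds $m^{-3}$.

We will do so using a scalar measurement of the form
\begin{equation}
\label{eq:E}
E(\gamma):=\sum_{j=0}^nc_j(\Lambda_\gamma g_j,g_j),\qquad\mbox{with density}\qquad q^\gamma:=\sum_{j=0}^nc_j|\nabla u^\gamma_j|^2.
\end{equation}
Here $u^\gamma_j:=u^\gamma_{g_j}$, and the coefficients $c_j\in\R$ will not depend on $K$. By \eqref{eq:taylor}, the derivative of $E$ with respect to the value on a cell $p$ is $-\int_pq^\gamma$. By \eqref{eq:M2},
\begin{equation}
\label{eq:Ebound}
|E(\gamma)-E(\sigma)|\leq C\|\Lambda_\gamma-\Lambda_\sigma\|.
\end{equation}

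In Theorem \ref{thm:grid} we may assume $a=1$, because $\Lambda_{a\gamma}=a^{-1}\Lambda_\gamma$. The wells there come from the following criterion.

\begin{lem}
\label{lem:pin}
Let $X=[1,b]^N$ be as in Theorem \ref{thm:grid}, and let $S^+,S^-$ be disjoint sets of cells. Let $\Sigma$ be the set of $\sigma\in X$ which equal $b$ on $S^+$ and $1$ on $S^-$. Assume that there are $\mu,C_1>0$ such that for all $\sigma\in\Sigma$ and $p\in S^\pm$,
\[
\pm\fint_pq^\sigma\geq\mu,\qquad\fint_p\sum_j|c_j||\nabla u^\sigma_j|^2\leq C_1.
\]
Let $\rho=\min\{\mu/(2C_1),(b-1)/3\}$. Then the set $W$ of $\gamma\in X$ with $L^\infty$ distance at most $\rho$ from $\Sigma$ is a well of depth $c\mu\rho/N$, with bottom in $\Sigma$.
\end{lem}

\begin{proof}
Given $\gamma\in\p W$, let $\sigma\in\Sigma$ agree with $\gamma$ on the cells outside $S^+\cup S^-$. Then $w=\gamma-\sigma$ satisfies $\|w\|_{L^\infty}=\rho$ and $\pm w\leq0$ on $S^\pm$. Writing $w_p$ for its value on $p$, we get from \eqref{eq:taylor}
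\[
E(\gamma)-E(\sigma)\geq\sum_p|p|\big(\mu|w_p|-C_1w_p^2\big)\geq\frac{\mu\rho}{2}\cdot\frac{|\Omega|}{N}.
\]
Take a minimizer of $E$ over $\Sigma$ as the bottom, and apply \eqref{eq:Ebound}.
\end{proof}

\section{Dilute Inclusions}
\label{sec:dilute}

To evaluate $q^\gamma$ we need to know the electric field on every single cell. Let $\Pi$ be the orthogonal projection of $L^2(\Omega;\R^n)$ onto $\nabla H^1(\Omega)$. Let $\Pi_0=\nabla\D^{-1}\dv$ be the orthogonal projection in $L^2(\R^n;\R^n)$ with symbol $\xi\otimes\xi/|\xi|^2$. Since $v_j$ is harmonic, the weak form of \eqref{eq:problem} reads
\begin{equation}
\label{eq:LS}
\nabla u^\gamma_j+\Pi\big((\gamma-1)\nabla u^\gamma_j\big)=\nabla v_j.
\end{equation}
Fields defined on a subset are always extended by zero.

\begin{lem}
\label{lem:far}
If $F\in L^2(U;\R^n)$, then $|\Pi F-\Pi_0F|\leq C\|F\|_{L^1}$ in $\Omega$. At points $x\in\Omega$ outside the support of $F$,
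\[
|\Pi_0F(x)|+|\Pi F(x)|\leq C\int|x-y|^{-n}|F(y)|\,dy.
\]
\end{lem}

\begin{proof}
Let $\varphi$ be the Newtonian potential of $\dv F$, so that $\nabla\varphi=\Pi_0F$. Fix $\chi\in C_c^\infty(\Omega)$ which equals $1$ near $\overline U$. On the support of $1-\chi$, the function $\varphi$ and each of its derivatives are $O(\|F\|_{L^1})$. We have $\Pi F=\nabla(\chi\varphi+\psi)$, where $\D\psi=-[\D,\chi]\varphi$ in $\Omega$ and $\p_\nu\psi=0$ on $\p\Omega$. Even reflection across the faces of $\Omega$ turns this into a periodic Poisson equation with a smooth right hand side. Hence $|\nabla\psi|\leq C\|F\|_{L^1}$, which gives the first claim. The second follows because the kernel of $\Pi_0$ is $O(|x-y|^{-n})$ and $\Omega$ is bounded.
\end{proof}

Consider first one inclusion, a bounded open set $B$ with conductivity $t>0$, in free space. The operator $A_B=1_B\Pi_01_B$ on $L^2(B;\R^n)$ satisfies $0\leq A_B\leq1$, so that
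\begin{equation}
\label{eq:inverse}
\|(1+(t-1)A_B)^{-1}\|_{L^2\to L^2}\leq\max\{1,t^{-1}\}.
\end{equation}
For $1\leq j\leq n$ we define the interior field, the polarization and the anisotropy by
\[
F^t_j:=(1+(t-1)A_B)^{-1}e_j,\qquad\alpha_j(t):=(t-1)\int_BF^t_j\cdot e_j,\qquad G_B:=\alpha_2-\alpha_1.
\]
If $\mu_j$ is the spectral measure of $A_B$ for the vector $1_Be_j$, we obtain Bergman's representation \cite{B78},
\begin{equation}
\label{eq:Bergman}
\alpha_j(t)=\int_{[0,1]}\frac{t-1}{1+(t-1)\lambda}\,d\mu_j(\lambda),\qquad\mbox{and hence}\qquad\alpha_j'(t)=\int_B|F^t_j|^2.
\end{equation}

The next lemma says that, in a dilute arrangement, each cell feels only the nearest inclusion.

\begin{lem}
\label{lem:dilute}
Given $B$ and $\Gamma>1$, there are $\eta_0,C>0$ with the following property. Let $B_k=x_k+\epsilon B\subset U$ for $1\leq k\leq m$, where
\[
|x_k-x_l|\geq d\ \mbox{ for }k\neq l,\qquad d\leq\tfrac12,\qquad(\epsilon/d)^n\log(1/d)\leq\eta\leq\eta_0.
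\]
Let $\gamma=t_k\in[\Gamma^{-1},\Gamma]$ on $B_k$ and $\gamma=1$ elsewhere, and put $F_{j,k}=F^{t_k}_j((\cdot-x_k)/\epsilon)$ for $1\leq j\leq n$. Then
\begin{equation}
\label{eq:inside}
\|\nabla u^\gamma_j-F_{j,k}\|_{L^2(B_k)}\leq C\eta\,\epsilon^{n/2}.
\end{equation}
Moreover, if $B'=x'+\epsilon B\subset\Omega$ and $x_k$ is a closest point to $x'$ among $x_1,\dots,x_m$, then
\begin{equation}
\label{eq:outside}
\|\nabla u^\gamma_j-e_j+(t_k-1)\Pi_0F_{j,k}\|_{L^2(B')}\leq C\eta\,\epsilon^{n/2}.
\end{equation}
\end{lem}

\begin{proof}
Write $u=u^\gamma_j$ and $H=\max_l\epsilon^{-n/2}\|\nabla u\|_{L^2(B_l)}$, so that $\|\nabla u\|_{L^1(B_l)}\leq C\epsilon^nH$. For $l\neq k$ we have $|x'-x_l|\geq d/2$. If $\eta_0$ is small, the distance from $B'$ to $B_l$ is therefore at least $|x'-x_l|/2$. A ball of radius $r\geq d/2$ contains at most $C(r/d)^n$ of the points $x_l$. Summing over dyadic radii gives
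\[
\sum_{l\neq k}\epsilon^n|x'-x_l|^{-n}\leq C(\epsilon/d)^n\log(1/d)\leq C\eta.
\]
Since also $\epsilon^n\leq C\eta$, equation \eqref{eq:LS} and Lemma \ref{lem:far} imply
\begin{equation}
\label{eq:local}
\big|\nabla u+(t_k-1)\Pi_0(1_{B_k}\nabla u)-e_j\big|\leq C\eta H\quad\mbox{in }B'.
\end{equation}
Take $B'=B_k$. By \eqref{eq:inverse} and scaling, $\|\nabla u-F_{j,k}\|_{L^2(B_k)}\leq C\eta H\epsilon^{n/2}$. Thus $H\leq C+C\eta H$, and so $H\leq C$ for small $\eta_0$. This proves \eqref{eq:inside}. Inserting \eqref{eq:inside} into \eqref{eq:local} gives \eqref{eq:outside}, because $\Pi_0$ has norm one.
\end{proof}

Call an axis-parallel box \emph{$L$-flat in direction $i$} if its sides in the directions other than $e_i$ all have $L$ times the length of its side in the direction $e_i$.

\begin{lem}
\label{lem:flat}
Let $B$ be $L$-flat in direction $i$. For fixed $t>0$ and $j$, as $L\to\infty$,
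\[
\|\Pi_0(1_Be_j)-\delta_{ij}1_Be_j\|_{L^2(\R^n)}+\|F^t_j-t^{-\delta_{ij}}e_j\|_{L^2(B)}=o(|B|^{1/2}).
\]
\end{lem}

\begin{proof}
Let $\zeta(\xi)=\xi\xi_j/|\xi|^2-\delta_{ij}e_j$, and let $\xi^L$ be obtained from $\xi$ by multiplying $\xi_i$ by $L$. By Plancherel's theorem and scaling, the square of the first term is a constant multiple of
\[
|B|\int|\zeta(\xi^L)|^2\,|\widehat{1_{(0,1)^n}}(\xi)|^2\,d\xi.
\]
The integral tends to zero by dominated convergence. It follows that $(1+(t-1)A_B)t^{-\delta_{ij}}e_j=e_j+o(|B|^{1/2})$ in $L^2(B)$, and \eqref{eq:inverse} bounds the second term.
\end{proof}

We now construct a shape whose anisotropy has two separated maxima.

\begin{lem}
\label{lem:shape}
There are a bounded Lipschitz domain $B$ with connected exterior and numbers $0<\tau_1<\tau_2<\tau_3<\tau_4$ such that $G_B'$ is positive at $\tau_1,\tau_3$ and negative at $\tau_2,\tau_4$.
\end{lem}

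\begin{proof}
We take the union of two boxes. One of them dominates at moderate contrast, and the other at extreme contrast.

\emph{Step 1: The first box.} Let $Q_1$ be centred at $0$, of volume $1$ and $L$-flat in direction $1$. By Lemma \ref{lem:flat}, $G_{Q_1}(t)\to(t-1)^2/t$ as $L\to\infty$. Fix $Q_1$ so flat that $G_{Q_1}(t)>\frac14$ at $t=\frac12$ and $t=2$.

The measures $\mu_j$ of $Q_1$ have no atoms at $0$ and $1$. Indeed, if $A_{Q_1}F=0$, then $\Pi_0F=0$, so $\dv F=0$ in $\R^n$. Testing with $x_j$ gives $\int F\cdot e_j=0$. If $A_{Q_1}F=F$, then $\Pi_0F=F$, so $\p_i(F\cdot e_j)=\p_j(F\cdot e_i)$ in $\R^n$. Testing with $x_i$ for some $i\neq j$ again gives $\int F\cdot e_j=0$. Now dominated convergence in \eqref{eq:Bergman} shows that $G_{Q_1}(t)=o((t-1)^2/t)$ as $t\to0$ and as $t\to\infty$. Therefore
\[
G_*(t):=G_{Q_1}(t)-\frac{(t-1)^2}{2t}
\]
is positive at $\frac12$ and $2$, and negative at some points $t_-\in(0,\frac12)$ and $t_+>2$.

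\emph{Step 2: The second box.} Let $Q_2$ be centred at $0$, of volume $\frac12$ and $L'$-flat in direction $2$. Set $B=Q_1\cup Q_2$. For large $L'$ this is a Lipschitz domain with connected exterior. Fix $t>0$ and $j\in\{1,2\}$. Let $\tilde F$ be the interior field of $Q_1$ on $Q_1$, and $t^{-\delta_{2j}}e_j$ on $Q_2\setminus Q_1$.

As $L'\to\infty$, the thickness of $Q_2$ tends to zero. Hence $|Q_1\cap Q_2|\to0$, and the fixed function $\Pi_0(1_{Q_1}\tilde F)\in L^2(\R^n)$ has norm $o(1)$ on $Q_2$. By Lemma \ref{lem:flat},
\[
\Pi_0(1_{Q_2\setminus Q_1}\tilde F)=\delta_{2j}1_{Q_2\setminus Q_1}\tilde F+o(1)\quad\mbox{in }L^2(\R^n).
\]
Thus $(1+(t-1)A_B)\tilde F=e_j+o(1)$ in $L^2(B)$. By \eqref{eq:inverse} the interior field of $B$ is $\tilde F+o(1)$, and so $G_B(t)\to G_*(t)$.

For large $L'$ the values of $G_B$ at $t_-,\frac12,1,2,t_+$ are therefore negative, positive, zero, positive and negative. The mean value theorem provides $\tau_1,\dots,\tau_4$.
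\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B$ be as in Lemma \ref{lem:shape}. Choose $\rho,\mu>0$ so small that
\[
Z_0=[\tau_1-\rho,\tau_2+\rho],\qquad Z_1=[\tau_3-\rho,\tau_4+\rho]
\]
are disjoint subsets of $(0,\infty)$, with $G_B'\geq2\mu$ on the initial segment of length $\rho$ of each and $G_B'\leq-2\mu$ on the final segment of length $\rho$ of each. Fix $\Gamma>1$ with $Z_0\cup Z_1\subset[\Gamma^{-1},\Gamma]$.

Denote the cells by $B_1,\dots,B_N$ and the value of $\gamma$ on $B_k$ by $t_k$. In \eqref{eq:E} take $q^\gamma=|\nabla u^\gamma_2|^2-|\nabla u^\gamma_1|^2$. Lemma \ref{lem:dilute} applies with $d=1/K$. Together with \eqref{eq:Bergman} it gives
\[
\frac{\p E}{\p t_k}=-\int_{B_k}q^\gamma=-\epsilon^n\big(G_B'(t_k)+O(\eta)\big),
\]
uniformly on $[\Gamma^{-1},\Gamma]^N$. Fix $\eta\leq\eta_0$ so that the term $O(\eta)$ is at most $\mu$ in absolute value.

For $I\subset\{1,\dots,N\}$ define $W_I$ by requiring $t_k\in Z_1$ for $k\in I$ and $t_k\in Z_0$ for $k\notin I$. Let $\sigma_I$ minimize $E$ over $W_I$. If $\gamma\in\p W_I$, then some $t_k$ is an endpoint of its interval. Moving this coordinate inwards by $\rho$ lowers $E$ by at least $\mu\rho\epsilon^n$. Hence $E(\gamma)-E(\sigma_I)\geq\mu\rho\epsilon^n$, and by \eqref{eq:Ebound} the set $W_I$ is a well of depth $c/(N\log N)$. Condition \eqref{eq:separate} holds with $p_k=B_k$, and Proposition \ref{prop:count} finishes the proof.
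\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grid}(a)]
Recall that $a=1$. The cells are translates of $\epsilon B$, where $\epsilon=2/K$ and $B=(0,1/L)\times(0,1)^{n-1}$. For small $\eta>0$ put $R=\lceil(\eta^{-1}\log K)^{1/n}\rceil$ and $d=R\epsilon$. Choose $m\geq cd^{-n}$ cells $B_k=x_k+\epsilon B\subset U$ with $|x_k-x_l|\geq d$ for $k\neq l$. For $I\subset\{1,\dots,m\}$ let $\sigma=\sigma_I$ equal $b$ on the cells $B_k$ with $k\in I$, and $1$ on all other cells.

For large $K$ we can combine \eqref{eq:outside} with Lemma \ref{lem:flat}. On every cell $p$ this gives
\[
\|\nabla u^\sigma_2-e_2\|_{L^2(p)}+\|\nabla u^\sigma_1-\sigma^{-1}e_1\|_{L^2(p)}\leq\big(\omega(L)+C_{L}\eta\big)|p|^{1/2}.
\]
Here $\omega(L)\to0$ as $L\to\infty$, and $\omega$ depends only on $n$ and $b$. Take $q^\sigma=|\nabla u^\sigma_2|^2-b|\nabla u^\sigma_1|^2$. Its mean over $p$ is close to $1-1/b>0$ if $\sigma=b$ on $p$, and close to $1-b<0$ if $\sigma=1$ on $p$.

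Choose first $L$ large and then $\eta$ small. Then Lemma \ref{lem:pin} applies with $\Sigma=\{\sigma_I\}$ and $\mu=\frac12(1-1/b)$. It yields wells of depth $c/N$, which satisfy \eqref{eq:separate} with $p_k=B_k$ and separation $(b-1)/3$. Since $m\geq cN/\log N$, the result follows from Proposition \ref{prop:count}.
\end{proof}

\section{Square Pixels and the Poisson Kernel}
\label{sec:square}

A single cube has no anisotropy, so Theorem \ref{thm:grid}(b) needs a different construction. We use long rods of pixels. The pixels of a rod hold each other in place, and its two ends are confined by a slowly varying term in $q^\gamma$.

To first order in the contrast, two unit cubes with offset $(j,k)\in\Z^{n-1}\times\Z$ interact through
\[
T(j,k):=\int_{Q+(j,k)}\big(1_Q-n\,\p_n^2\D^{-1}1_Q\big),\qquad Q=(0,1)^n.
\]
The following lemma shows that half a rod acts more strongly along its axis than any part of a rod can act sideways.

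\begin{lem}
\label{lem:T}
Let $n\in\{2,3\}$. Then $T(0,k)=T(0,-k)\geq0$ for all $k$, and
\[
T(0,0)=0,\qquad\sum_{k\geq1}T(0,k)=\frac12,\qquad\sum_{k\in\Z}T(j,k)_+\leq0.46\quad\mbox{for }j\neq0.
\]
\end{lem}

\begin{proof}
\emph{Step 1: A formula for $T$.} Let $Q'=(0,1)^{n-1}$, and let $P_y$ be the Poisson kernel on $\R^{n-1}$, with Fourier transform $e^{-y|\xi'|}$. After a Fourier transform in $x'$, the operator $\D^{-1}$ is convolution in $x_n$ with $-e^{-|\xi'||x_n|}/(2|\xi'|)$. Hence
\[
\p_n^2\D^{-1}1_Q(\cdot,x_n)=
\begin{cases}
\frac12(P_{x_n}+P_{1-x_n})*1_{Q'},&0<x_n<1,\\
\frac12(P_{x_n}-P_{x_n-1})*1_{Q'},&x_n>1.
\end{cases}
\]
Put $\phi(z)=\prod_{i<n}(1-|z_i|)_+$ and, for $k\geq0$,
\[
\Phi_j(k):=\int_k^{k+1}\int_{Q'+j}P_y*1_{Q'}\,dx'\,dy=\int_0^1\int_{\R^{n-1}}P_{k+y}(z)\phi(z-j)\,dz\,dy.
\]
Using the reflection $x_n\mapsto1-x_n$ for negative $k$, we find
\[
T(j,0)=\delta_{j0}-n\Phi_j(0),\qquad T(j,\pm k)=\frac n2\big(\Phi_j(k-1)-\Phi_j(k)\big),\quad k\geq1.
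\]

\emph{Step 2: On the axis.} The $n$ numbers $\int_Q\p_i^2\D^{-1}1_Q$ are equal by symmetry, and their sum is $1$. So $T(0,0)=0$ and $\Phi_0(0)=1/n$. By Plancherel's theorem $\Phi_0(k)$ decreases to zero. This proves the claims for $j=0$.

\emph{Step 3: Off the axis.} Let $j\neq0$. By symmetry we may assume $j_1\geq1$. We have $T(j,0)\leq0$. For $z\neq0$ the function $y\mapsto P_y(z)$ first increases and then decreases. Its total decrease along any increasing sequence is thus at most its maximum, and
\[
\sum_kT(j,k)_+=n\sum_{k\geq1}\big(\Phi_j(k-1)-\Phi_j(k)\big)_+\leq n\int\phi(z-j)\max_{y>0}P_y(z)\,dz.
\]
For $n=2$ we have $\max_yP_y(z)=1/(2\pi|z|)$. The right hand side is largest for $j=1$, where it equals
\[
\frac1\pi\Big(1+\int_1^2\frac{2-z}{z}\,dz\Big)=\frac{2\log2}{\pi}<0.45.
\]
For $n=3$ we have $\max_yP_y(z)=1/(3\sqrt3\,\pi|z|^2)$. Moreover, for $z_1>0$,
\[
\int\frac{(1-|z_2-j_2|)_+}{z_1^2+z_2^2}\,dz_2\leq\min\{\pi z_1^{-1},z_1^{-2}\}.
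\]
The resulting bound is largest for $j_1=1$, where it equals
\[
\frac{1}{\sqrt3\,\pi}\Big(\int_0^{1/\pi}\pi\,dz_1+\int_{1/\pi}^1\frac{dz_1}{z_1}+\int_1^2\frac{2-z_1}{z_1^2}\,dz_1\Big)=\frac{2+\log(\pi/2)}{\sqrt3\,\pi}<0.46.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grid}(b)]
Let $a=1$, $b=1+\kappa$ and $h=2/K$. In Steps 2--4 the constants $C$ and the implied constants are absolute.

\emph{Step 1: The rods.} Let $\eta\in(0,1)$ be small and $R=\lceil(\eta^{-1}\log K)^{1/(n-1)}\rceil$. A \emph{column} is a line of $K$ cells in the direction $e_n$. For large $K$ we choose $m\geq c(K/R)^{n-1}$ columns inside $\{|x'|_\infty<\frac1{30}\}$ whose axes are at mutual distance at least $Rh$. The \emph{rod} of such a column consists of its cells that meet $\{|x_n|<\frac12\}$. The \emph{core} consists of its cells contained in $\{|x_n|<\frac1{30}\}$. All rods lie in $U$.

Given $I\subset\{1,\dots,m\}$, let $S^+$ be the set of cells in the cores with index in $I$. Let $S^-$ be the set of all cells outside the rods with index in $I$. The remaining cells of these rods are left free. Every $\sigma$ in the set $\Sigma$ of Lemma \ref{lem:pin} has the form $1+\kappa s$, where $0\leq s\leq1$, $s=1$ on $S^+$ and $s=0$ on $S^-$.

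\emph{Step 2: A bound for $\Pi$.} Write $[F]=\max_p(\fint_p|F|^2)^{1/2}$, with the maximum over all cells. Let $F$ be supported in the $m$ rods. Fix a cell $p$, and let $F_*$ be the restriction of $F$ to a rod whose axis is closest to the centre of $p$.

The axis of any other rod is at distance $rh$ with $r\geq R/2$. By Lemma \ref{lem:far}, that rod contributes at most $C\sum_k(r+|k|)^{-n}[F]\leq Cr^{1-n}[F]$ to $\Pi F$ on $p$. At most $C(r/R)^{n-1}$ axes lie within distance $rh$. Summing over dyadic $r$ gives a total of at most $CR^{1-n}(\log K)[F]\leq C\eta[F]$. Also $\|F_*\|_{L^1}\leq Ch^{n-1}[F]\leq C\eta[F]$ for large $K$. Therefore
\begin{equation}
\label{eq:rod}
|\Pi F-\Pi_0F_*|\leq C\eta[F]\quad\mbox{on }p.
\end{equation}
To estimate $\Pi_0F_*$ in $L^2(p)$, we use $L^2$ boundedness for the at most three cells of the rod which touch $p$, and the kernel bound for the others. Since $\sum_k(1+|k|)^{-n}<\infty$, we conclude that
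\begin{equation}
\label{eq:Pibound}
[\Pi F]\leq C[F].
\end{equation}

\emph{Step 3: Expansion in the contrast.} If $\kappa$ is small, \eqref{eq:LS} and \eqref{eq:Pibound} give, for $0\leq j\leq n$,
\[
[\nabla u^\sigma_j]\leq C,\qquad[\nabla u^\sigma_j-\nabla v_j]\leq C\kappa,\qquad[\nabla u^\sigma_j-\nabla v_j+\kappa\Pi(s\nabla v_j)]\leq C\kappa^2.
\]
Let $s_*$ be the restriction of $s$ to the rod closest to $p$. By \eqref{eq:rod}, for $1\leq j\leq n$,
\[
\fint_p|\nabla u^\sigma_j|^2=1-2\kappa\fint_p\p_j^2\D^{-1}s_*+O(\kappa\eta+\kappa^2).
\]
We choose the coefficients in \eqref{eq:E} so that
\[
q^\sigma=n|\nabla u^\sigma_n|^2-\sum_{j=1}^n|\nabla u^\sigma_j|^2-2\kappa\big(0.47\,|\nabla u^\sigma_n|^2+4|\nabla u^\sigma_0|^2\big).
\]
Since $|\nabla v_0|^2=x_1^2+x_n^2$, we obtain
\begin{equation}
\label{eq:qmean}
\fint_pq^\sigma=2\kappa\big(\tau(p)-\theta(p)+O(\eta+\kappa)\big),
\end{equation}
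where
\[
\tau(p)=\fint_p\big(s_*-n\,\p_n^2\D^{-1}s_*\big),\qquad\theta(p)=0.47+4\fint_p(x_1^2+x_n^2).
\]
By scaling, $\tau(p)=\sum_kT(j,k)s_k$. Here $j$ is the transversal offset of $p$ from the closest rod, and $s_k\in[0,1]$ is the value of $s_*$ on the cell from which $p$ has offset $(j,k)$.

\emph{Step 4: The signs.} We apply Lemma \ref{lem:T}.
\begin{itemize}
\item If $p\in S^+$, then $\theta(p)\leq0.47+8/900<0.48$. The core continues for at least $cK$ cells on one side of $p$, so $\tau(p)\geq0.49$ for large $K$.
\item If $p\in S^-$ lies in a column with index in $I$, then $|x_n|\geq\frac12$ on $p$. Hence $\theta(p)\geq1.47$, while $\tau(p)\leq1$.
\item For all other $p\in S^-$ we have $j\neq0$ or $s_*=0$. Hence $\tau(p)\leq0.46$, while $\theta(p)\geq0.47$.
\end{itemize}
Fix $\eta$ and $\kappa_0$ so that the term $O(\eta+\kappa)$ in \eqref{eq:qmean} is at most $0.005$ in absolute value for $\kappa\leq\kappa_0$. Then the hypotheses of Lemma \ref{lem:pin} hold with $\mu=\kappa/100$, whatever the values on the free cells are.

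We obtain wells $W_I$ of depth $c/N$ whose bottoms equal $1$ outside $U$. They satisfy \eqref{eq:separate} with separation $\kappa/3$, if $p_k$ is any cell of the $k$th core. Since $m\geq cK^{n-1}/\log K$, Proposition \ref{prop:count} completes the proof.
\end{proof}

\section{Noise, Unknown Background and Finitely Many Measurements}
\label{sec:variants}

We close with three extensions, all based on the gap between the depth of the wells and the residual at their bottoms.

\begin{proof}[Proof of Corollary \ref{cor:noise}]
Choose $\Gamma$ so that all wells lie in $[\Gamma^{-1},\Gamma]^N$, and $c'$ so that their depth is at least $8\beta$. Consider one of the wells selected in Proposition \ref{prop:count}, with bottom $\sigma$. For large $K$ we have $\|\Lambda_\sigma-Y\|\leq\delta+\beta\leq2\beta$. The functional is thus at most $5\beta^2$ at $\sigma$, and at least $(6\beta)^2$ on the boundary of the well. Its minimum over the well is therefore a local minimum in $X$.
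\end{proof}

\begin{prop}
\label{prop:background}
Assume that $\|\cdot\|$ dominates the operator norm. Then Theorem \ref{thm:main} remains true if the constant value of $\gamma$ outside the $N$ cells is a further unknown in $(0,\infty)$. The bound in (iii) becomes $c/(N\log^2N)$.
\end{prop}

\begin{proof}
Let $W$ be one of the wells in the proof of Theorem \ref{thm:main}, with bottom $\sigma$. It has depth $\beta=c/(N\log N)$ for the operator norm $\|\cdot\|_{op}$. Put
\[
W'=\{t\gamma:\ \gamma\in W,\ |t-1|\leq\rho\},
\]
where $\rho$ is a small constant multiple of $\beta$. Let $t\gamma\in\p W'$, and recall that $\Lambda_{t\gamma}=t^{-1}\Lambda_\gamma$. If $\gamma\in\p W$, then $\|\Lambda_{t\gamma}-\Lambda_\sigma\|_{op}\geq\beta-C\rho\geq\beta/2$.

Otherwise $|t-1|=\rho$. Let $v=\operatorname{Re}(x_1+ix_2)^\ell$, multiplied by a constant so that $\|\nabla v\|_{L^2(\Omega)}=1$, and let $g=\p_\nu v$. Homogeneity and the divergence theorem for $x|\nabla v|^2$ give
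\[
\int_U|\nabla v|^2=(2/3)^{2\ell+n-2},\qquad\|g\|^2_{L^2(\p\Omega)}\leq\int_{\p\Omega}|\nabla v|^2=2\ell+n-2.
\]
By \eqref{eq:taylor}, both $(\Lambda_\gamma g,g)$ and $(\Lambda_\sigma g,g)$ equal $1+O((2/3)^{2\ell})$. Taking $\ell=\lceil2\log N\rceil$ yields $\|\Lambda_{t\gamma}-\Lambda_\sigma\|_{op}\geq c\rho/\log N$ for large $N$. So the sets $W'$ are wells of depth $c/(N\log^2N)$ with the same bottoms as before. They still satisfy \eqref{eq:separate}, and Proposition \ref{prop:count} applies.
\end{proof}

\begin{prop}
\label{prop:galerkin}
Fix any orthonormal basis of $L^2_\diamond(\p\Omega)$, and let $\pi_D$ be the orthogonal projection onto its first $D$ elements. Theorems \ref{thm:main} and \ref{thm:grid} hold for the Frobenius misfit $\|T\|=\|\pi_DT\pi_D\|_{HS}$ for all $D\geq D_0(K)$, with constants independent of $D$.
\end{prop}

\begin{proof}
This seminorm satisfies \eqref{eq:M1} with $C_0=1$. Fix $K$ and consider the wells constructed for the operator norm, of depth $\beta$. The operators $\Lambda_\gamma$ with $\gamma$ in these wells form a compact set of compact operators. Hence $\pi_D\Lambda_\gamma\pi_D\to\Lambda_\gamma$ in operator norm, uniformly on the wells. For large $D$ they are therefore wells of depth $\beta/2$ for the Frobenius misfit, and Proposition \ref{prop:count} applies.
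\end{proof}

\end{document}
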